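\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cExt}{\mathcal E\mathit{xt}}
\newcommand{\Kf}{K_{\rm full}}
\newcommand{\dbg}{D^\beta(\C[G])}
\newcommand{\vv}{\mathsf v}

\begin{document}

\title[The Drinfel'd double of a global quotient]{The Drinfel'd Double of a Global Quotient and Braidings in Stringy $K$--Theory}
\author{Claude}
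\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann and Pham identified the twisted full orbifold $K$--theory of $[pt/G]$ with the representation ring of the twisted Drinfel'd double. We determine the global quotients $[X/G]$ to which this result extends. The stringy product lifts to $\Z/2$--graded complexes on the inertia variety. We prove that this lift has a $G$--crossed associator and braiding if and only if $X$ carries an invariant bivector field which is non--degenerate on the conormal bundles of the fixed loci. In that case, which includes all symplectic actions, $\Kf^\beta([X/G])$ is the Grothendieck ring of the resulting braided monoidal category, over $\Z$ and for every $3$--cocycle $\beta$.
\end{abstract}
\maketitle

\subsection*{Introduction}
A finite group $G$ and a cocycle $\beta\in Z^3(G,\C^*)$ determine the twisted Drinfel'd double $\dbg$ of \cite{DPR}. Kaufmann and Pham \cite{KP} proved that its representation ring is $\Kf^\beta([pt/G])$, a twisted form of the full orbifold $K$--theory of \cite{JKK}. They also treated varieties with trivial $G$--action. In these cases the stringy product is thus induced by the tensor product of a braided category. For a general action they describe $\Kf^\beta([X/G])$ additively, by modules over an algebra $B^\beta$. At the end of their paper they leave open the problem of finding a co--product on $B^\beta$ which accounts for the obstruction bundle.

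There is an evident candidate. One works with $\Z/2$--graded complexes of $B^\beta$--modules and replaces the Euler class of the obstruction bundle by its exterior algebra. The integral kernel of the resulting product $*$ plays the role of the co--product. The question is whether $*$ admits an associator and a braiding.

Our main result, Theorem \ref{main}, answers this for every smooth quasi--projective $G$--variety $X$. A $G$--crossed associator and braiding on the kernels exist exactly when $X$ has an invariant bivector field which is non--degenerate on the conormal bundle of each $X^g$. They then give, for every $\beta$, a braided monoidal category with Grothendieck ring $\Kf^\beta([X/G])$. For a point this is the theorem of \cite{KP}. The condition holds for all symplectic actions, for instance on powers of a K3 surface. It fails as soon as one element of $G$ acts as a reflection.

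The category in Theorem \ref{main} is the $\Z/2$--graded derived category of $B^\beta$ when $X$ is affine. For other $X$ its morphisms are global sections of $\cExt$ sheaves, and we do not lift the structure to global Ext groups. However, Corollary \ref{jou} realizes the same ring by a triangulated braided category in all cases where the condition holds.

The closest earlier work is the following. Hinich \cite{Hi} identified sheaves on the inertia orbifold with a Drinfel'd center and suggested that this might explain the product of \cite{JKK}. Scherotzke and Sibilla \cite{SS} showed that the derived center instead categorifies the \emph{virtual} orbifold product, which is a different product in general. Twisted stringy products were also studied in \cite{ARZ,BU}. For trivial $G$, the idea that a symplectic form gives a braiding on the $\Z/2$--graded derived category comes from Rozansky--Witten theory and was carried out by Roberts and Willerton \cite{RW}. For $\pm1$ acting on a vector space, our linear model has the tensor product of the symplectic fermion category of Runkel and Davydov--Runkel \cite{Ru,DR}, where a non--degenerate copairing already governs the associator. Crossed braided categories also arise from twisted modules of vertex algebras \cite{McR,Ri}. We need a linear model whose product is explicit and which varies algebraically with the tangent space, so we construct one directly. The construction borrows the use of spinor modules on surfaces from \cite{Se} and the boundary conditions from the extended moduli spaces of \cite{Je}. The $4$--cocycle which we have to remove is analogous to the obstruction of \cite{ENO}.

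Section 1 defines the categories and states the theorem. Section 2 reduces the problem to the tangent spaces of $X$. Section 3 constructs the associator and the braiding. Section 4 recovers the bivector field from them. Section 5 contains consequences and examples.

\section{The twisted double of a global quotient}

Throughout, $X$ is a smooth quasi--projective complex variety with an action of a finite group $G$. We write $e$ for the identity, ${}^gh=ghg^{-1}$, and $X^{g_1,\dots,g_n}$ for the common fixed locus. ``Graded'' means $\Z/2$--graded, with the Koszul sign rule, and generators of exterior algebras are odd.

\subsection{Basic definitions}
Fix a normalized $\beta\in Z^3(G,\C^*)$. The product and co--product of $\dbg$ have the structure constants
\begin{align*}
\theta_g(x,y)&=\frac{\beta(g,x,y)\,\beta(x,y,(xy)^{-1}gxy)}{\beta(x,x^{-1}gx,y)},\\
\gamma_x(g,h)&=\frac{\beta(g,h,x)\,\beta(x,x^{-1}gx,x^{-1}hx)}{\beta(g,x,x^{-1}hx)}.
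\end{align*}
Let $B^\beta=\bigoplus_{g,x\in G}\cO_{X^g}[g,x]$ be the sheaf of algebras on $X/G$ with
\[
f[g,x]\cdot f'[h,y]=\delta_{g,{}^xh}\,\theta_g(x,y)\,f\,x(f')\,[g,xy].
\]
For a point this is $\dbg$. A coherent $B^\beta$--module is a family of coherent sheaves on the $X^g$ with a $\theta$--twisted action of $G$. The Grothendieck group of these modules is the additive group of $\Kf^\beta([X/G])$.

For $g,h\in G$ let $H=\langle g,h\rangle$, and let $C\to\mathbb P^1$ be the pointed Galois $H$--cover with monodromies $g,h,(gh)^{-1}$. For an $H$--module $V$ put
\[
R_V(g,h)=(H^1(C,\cO_C)\otimes V)^H .
\]
This depends only on the images of $g,h$ in $GL(V)$ and is additive in $V$. It vanishes if one of $g,h,gh$ is $e$, since then $C$ has genus zero. Taking $V=TX$ gives the obstruction bundle $\cR(g,h)$ on $X^{g,h}$ \cite{FG,JKK}. Together these bundles are $G$--equivariant.

\subsection{The stringy product on complexes}
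A \emph{complex} on a smooth quasi--projective variety $Y$ will be a $\Z/2$--graded complex of coherent sheaves. It has a finite resolution by complexes of vector bundles, and acyclic complexes of vector bundles are locally contractible. So derived functors are computed as usual, and all our functors are derived.

Let $\cD(Y)$ be the category of complexes with morphisms $H^0(Y,\cExt^{\rm ev}(\cF,\cF'))$. Let $\cD^\beta(X,G)$ be the category of complexes of coherent $B^\beta$--modules, with the $G$--invariant morphisms of $\bigoplus_g\cD(X^g)$. If $X$ is affine, this is the $\Z/2$--graded derived category of $B^\beta$, because $|G|$ is invertible. In general a morphism is a compatible family of derived morphisms over the invariant affine open subsets of $X$.

We define $K_0(\cD^\beta(X,G))$ by isomorphism classes modulo short exact sequences of complexes. The map $[\cF]\mapsto[\mathcal H^0\cF]-[\mathcal H^1\cF]$ identifies it with the Grothendieck group of $B^\beta$ (compare \cite{Sa}). Indeed, every complex is an extension of two complexes with zero differential, and the cone of the identity shows that the shift acts by $-1$.

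Let $e_1,e_2,e_3$ be the inclusions of $X^{g,h}$ into $X^g,X^h,X^{gh}$. For $\cF\in\cD(X^g)$ and $\cF'\in\cD(X^h)$ put
\begin{equation}\label{prod}
\cF*\cF'=e_{3*}\bigl(e_1^*\cF\otimes e_2^*\cF'\otimes\Lambda\cR(g,h)^\vee\bigr).
\end{equation}
For complexes of $B^\beta$--modules we sum over $g,h$. An element $x\in G$ acts diagonally, with the extra factor $\gamma_x({}^xg,{}^xh)$ on the summand $(g,h)$. Since $[\Lambda\cR^\vee]=\lambda_{-1}(\cR^\vee)$, the induced product on $K_0$ is the product of $\Kf^\beta([X/G])$ defined in \cite[\S4]{KP}.

\subsection{Stringy braidings}
The functor \eqref{prod} has the kernel $\cK(g,h)$, the direct image of $\Lambda\cR(g,h)^\vee$ in $X^g\times X^h\times X^{gh}$.

A \emph{tree} $T$ will be a planar rooted binary tree with leaves labelled by group elements $g_1,\dots,g_n$. Each edge $i$ receives the label $g_i$ which is the ordered product of the leaves above it. The leaves and the root are the \emph{external} edges. We write $T*T'$ for two trees joined at a new root vertex. Each vertex $\vv$ has a kernel $\cK_\vv$. Tensor these on the product of the $X^{g_i}$ over all edges, and push forward to
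\[
Y_T=\prod_{i\text{ external}}X^{g_i}.
\]
The result $\cK_T$ is the kernel of the iterated product. It is supported on the diagonal copy $Z_T$ of $X^{g_1,\dots,g_n}$.

\begin{df}
A \emph{stringy braiding} of $(X,G)$ is a $G$--equivariant family of isomorphisms of kernels, in the categories $\cD(Y_T)$,
\[
a_{g,h,k}:\cK_{(g*h)*k}\to\cK_{g*(h*k)},\qquad c_{g,h}:\cK(g,h)\to\sigma^*\cK({}^gh,g),
\]
where $\sigma(x,y,z)=(gy,x,z)$. They must satisfy the pentagon and the two hexagon identities as identities of maps of kernels:
\begin{align}
a_{g,h,k*l}\,a_{g*h,k,l}&=(1*a_{h,k,l})\,a_{g,h*k,l}\,(a_{g,h,k}*1),\label{pent}\\
c_{g,h*k}&=(1*c_{g,k})(c_{g,h}*1),\label{hex1}\\
c_{g*h,k}&=(c_{g,{}^hk}*1)(1*c_{h,k}).\label{hex2}
\end{align}
Associators are suppressed in the last two lines. A symbol such as $c_{g,h*k}$ denotes the map which $c_{g,hk}$ induces for the larger tree.
\end{df}

These are the axioms of a braided $G$--crossed category \cite[\S8.24]{EGNO}, with crossed braiding $\cF*\cF'\to{}^g\cF'*\cF$.

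\begin{df}
A bivector field $\pi\in H^0(X,\Lambda^2TX)$ is \emph{normally symplectic} if it is $G$--invariant and restricts to a non--degenerate form on the conormal bundle of $X^g$ for every $g\in G$.
\end{df}

We do not require $\pi$ to be Poisson. The inverse of an invariant symplectic form is an example, and so is $\pi=0$ for a trivial action.

\begin{thm}\label{main}
Let a finite group $G$ act on a smooth quasi--projective complex variety $X$.
\begin{enumerate}
\item The pair $(X,G)$ has a stringy braiding if and only if $X$ has a normally symplectic bivector field.
\item In that case $(\cD^\beta(X,G),*)$ is a braided monoidal category for every normalized $\beta\in Z^3(G,\C^*)$, and there is an isomorphism of rings
\[
\Kf^\beta([X/G])\cong K_0(\cD^\beta(X,G)).
\]
\end{enumerate}
\end{thm}

Part (1) is proved in Sections \ref{suff} and \ref{nec}.

\begin{proof}[Proof of (2)]
A stringy braiding gives $\bigoplus_g\cD(X^g)$ the constraints of a braided $G$--crossed category. The axioms of $\dbg$ say that $G$--graded vector spaces have such constraints too, with associator $\beta^{-1}$, action constants $\theta,\gamma$ and trivial crossed braiding. Multiply the first set of constraints by these scalars. Each axiom for the product is the product of the two corresponding axioms, so it holds.

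The equivariant objects therefore have an associator and a braiding. They contain $\cD^\beta(X,G)$ as a full subcategory closed under $*$. The product with $\cO_X$ on either side is isomorphic to the identity functor, so $\cO_X$ is a unit in the sense of \cite[Def.~2.1.1]{EGNO}. The Grothendieck ring was identified above.
\end{proof}

For a point, the stringy braiding $a=c=1$ gives the braided category of graded $\dbg$--modules.

\section{Reduction to tangent spaces}

\subsection{Linear constraints}
Let $V$ be a vector space, and take labels in $GL(V)$ which generate a finite group. Put
\[
N(g,h)=(V^g\oplus V^h\oplus V^{gh})/V^{g,h},\qquad
M(g,h)=\Lambda N(g,h)^\vee\otimes\Lambda R_V(g,h)^\vee,
\]
where $V^{g,h}$ is embedded diagonally. The three spaces $V^g,V^h,V^{gh}$ act on $M(g,h)$ by contraction.

For a tree $T$, the space $V^{g_i}$ acts on $\bigotimes_\vv M_\vv$ by the sum of its actions at the ends of the edge $i$. Define
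\[
I_T=\bigoplus_{i\text{ internal}}V^{g_i},\qquad M_T=\Bigl(\bigotimes_\vv M_\vv\Bigr)^{I_T},
\]
where the superscript denotes the joint kernel. Then $M_T$ is a module over the exterior algebra of $E_T=\bigoplus_{i\text{ external}}V^{g_i}$.

\emph{Linear constraints} are even isomorphisms of modules
\[
a_{g,h,k}:M_{(g*h)*k}\to M_{g*(h*k)},\qquad c_{g,h}:M(g,h)\to M({}^gh,g),
\]
where $c_{g,h}$ intertwines $(u,v,w)$ with $(gv,u,w)$. They extend to larger trees by tensoring with identity maps, and with the action of $g$ on a subtree whose labels are conjugated by $g$. So \eqref{pent}--\eqref{hex2} make sense for them.

\subsection{Kernels are detected on fibers}
\begin{prop}\label{reduce}
The spaces $M_T$ for $V=T_xX$, $x\in Z_T$, form a vector bundle on $Z_T$. Stringy braidings correspond bijectively to $G$--equivariant families of linear constraints on the spaces $T_xX$, with labels in the stabilizers $G_x$, such that:
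\begin{enumerate}
\item $a_{g,h,k}$ is regular along $X^{g,h,k}$, and $c_{g,h}$ is regular along $X^{g,h}$;
\item the identities \eqref{pent}--\eqref{hex2} hold at every point.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z\subset Y$ be smooth and closed, and let $(\cK,d)$ be a complex of vector bundles on $Y$. Put $\Phi(\cK)=\mathcal H(\cK|_Z)$. A vector field $\xi$ acts on $\Phi(\cK)$ by the derivative $\xi(d)$ of the matrix $d$ in a local frame. Differentiating $d^2=0$ and the equation for a chain map shows that this is a natural action of $\Lambda(TY|_Z)$, independent of the frame. If $\cK$ is the direct image of a graded bundle $\mathcal E$ on $Z$, the Koszul resolution gives $\Phi(\cK)=\Lambda N_{Z/Y}^\vee\otimes\mathcal E$, with the action by contraction. Thus $\Phi(\cK(g,h))$ has fibers $M(g,h)$.

For a tree $T$, restriction to the diagonal in the internal variables gives a map
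\begin{equation}\label{res}
\Phi(\cK_T)\longrightarrow\bigotimes_\vv\Phi(\cK_\vv)|_{Z_T}.
\end{equation}
We claim that it is an isomorphism onto a subbundle with fibers $M_T$, and that $\cK_T$ is formally locally a sum of shifts of $\cO_{Z_T}$.

To check this, complete at a point and linearize the action of the finite group $H$ generated by the labels. The bundles $\Lambda\cR^\vee$ then contribute constant factors. What remains of $\bigotimes\cK_\vv$ is the Koszul complex of the linear map
\[
s:E_T\oplus I_T\longrightarrow\mathbf N=\bigoplus_\vv N_\vv .
\]
Since $T$ is connected, $\ker s$ is the diagonal copy of $V^H$. In particular $s$ is injective on $I_T$. After a linear shear of the coordinates on $I_T$, the complex is the exterior product of the Koszul resolution of $0\in I_T$ and the Koszul complex of $E_T\to\mathbf N/I_T$. Its direct image is the second factor, which is a sum of shifts of $\cO_{V^H}$. On fibers, \eqref{res} is the inclusion $\Lambda(\mathbf N/I_T)^\vee\subset\Lambda\mathbf N^\vee$. Its image is the joint kernel of $I_T$, which proves the claim.

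Next, $\cExt(\cO_Z,\cO_Z)=\Lambda N_{Z/Y}$ acts by contraction on $\Lambda N_{Z/Y}^\vee$, which is free of rank one over it. By the claim, $\Phi$ therefore identifies $\cExt(\cK_T,\cK_{T'})$ with the sheaf of $\Lambda(TY|_Z)$--linear maps $\Phi(\cK_T)\to\Phi(\cK_{T'})$, whenever $T$ and $T'$ have the same external labels. The same holds after applying $\sigma^*$.

Finally, \eqref{res} can be formed in two steps, by first restricting the internal variables outside a given subtree. So $\Phi$ takes the extension of a map of kernels to a larger tree to the extension of the corresponding linear map. Hence the identities hold for the kernels exactly when they hold on all fibers.
\end{proof}

\section{Construction of the braiding}\label{suff}

Let $W=\C^{2d}=\mathbb H^d$, where $d=\dim X$. It has a symplectic form $\omega$ and an antilinear map $J$ with $J^2=-1$, $\omega(Jv,Jw)=\overline{\omega(v,w)}$ and $\omega(w,Jw)=|w|^2$. Let $\Gamma\subset Sp(W)$ be the compact group commuting with $J$. We first construct constraints for arbitrary labels in $\Gamma$. Averaging over $\Gamma$ will give a single normalization which works for all finite subgroups.

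\subsection{Spinor modules}
A \emph{quaternionic quadratic space} is a finite--dimensional space $Q$ with a non--degenerate symmetric form and an antilinear map $J$, such that $J^2=-1$ and $\langle Jx,Jy\rangle=\overline{\langle x,y\rangle}$. Then $q(x)=-\sqrt{-1}\,\langle x,Jx\rangle$ is Hermitian, and $q(Jx)=-q(x)$.

A \emph{polarization} is an isotropic subspace $F$ of half dimension on which $q$ is positive definite. A $J$--invariant inner product determines one, namely the sum of the positive eigenspaces of $q$. Given $F$, we have $Q=F\oplus JF$, and $S=\Lambda(JF)\cong\Lambda F^\vee$ is a simple graded module over the Clifford algebra $Cl(Q)=\mathrm{End}(S)$. We call it a \emph{spinor module}. A \emph{vacuum} is a non--zero vector annihilated by some polarization.

The polarizations are the graphs of the skew maps $A:F\to JF$ of norm less than one. The vectors annihilated by such a graph are the multiples of $\exp(\hat A)$, where $\hat A\in\Lambda^2(JF)$ is linear in $A$. Thus vacua are even, and the graded isomorphism class of $S$ is independent of $F$. Moreover, the space $S^+$ of vacua is the product of $\C^*$ and a convex set.

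\begin{lem}\label{isotropic}
Let $I\subset Q$ be isotropic and $J$--stable, and let $\nu$ generate $\Lambda^{\rm top}I$. Then $S^I=\nu S$ is a spinor module for $I^\perp/I$, and multiplication by $\nu$ takes vacua to vacua.
\end{lem}

\begin{proof}
Splitting off $I$ and a dual isotropic subspace shows that $S^I=\nu S$ is simple over $Cl(I^\perp/I)$. Let $s$ be a vacuum for $F$. Since $q$ vanishes on $I$, we have $F\cap I=0$. Hence $\nu s\ne0$ and $F+I^\perp=Q$. The image of $F\cap I^\perp$ in $I^\perp/I$ is then a polarization, and it annihilates $\nu s$. This vector is even because $\dim I$ is even.
\end{proof}

\subsection{The quadratic space of a surface}
Let $\Sigma$ be the unit disc with two round holes centered on the real axis. Substituting rescaled copies of $\Sigma$ into the holes gives a surface $\Sigma_T$ for each tree with at least two leaves. Parametrize each circle by $t\in\R/\Z$, counterclockwise from its lowest point. Labels in $\Gamma$ define a flat bundle with fiber $W$, trivialized over the lower half of $\Sigma_T$, with monodromy $g_i$ around the circle $i$. We use the same monodromy convention as for the cover $C$.

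Consider closed $1$--forms with values in this bundle whose pull--back to each boundary circle is $w_i\,dt$ with $w_i\in W^{g_i}$. Let $Q_T$ be the space of such forms modulo the $df$ with $f|_{\partial\Sigma_T}=0$. Put
\[
\langle\alpha,\alpha'\rangle=\int_{\Sigma_T}\omega(\alpha\wedge\alpha'),
\]
and let $J$ act by complex conjugation on forms and by $J$ on coefficients. An element $(u_i)\in E_T$ gives the class of $df$, where $f$ has boundary values $u_i$. The image of $E_T$ is $N_T=E_T/W^{g_1,\dots,g_n}$. We write $Q(g,h)$ for $Q_{g*h}$.

\begin{lem}\label{surface}
\begin{enumerate}
\item $Q_T$ is a quaternionic quadratic space. The subspace $N_T$ is isotropic and $J$--stable, and $N_T^\perp/N_T$ is the image of $H^1(\Sigma_T,\partial\Sigma_T)\to H^1(\Sigma_T)$, with coefficients in the flat bundle.
\item $I_T$ embeds as a $J$--stable isotropic subspace of $\bigoplus_\vv Q_\vv$, and gluing of forms gives $I_T^\perp/I_T\cong Q_T$, compatibly with the maps from $E_T$.
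\end{enumerate}
\end{lem}

\begin{proof}
Since $g_i$ is semisimple, $w\mapsto w\,dt$ identifies $W^{g_i}$ with $H^1$ of the circle $i$. This gives an exact sequence
\[
0\to N_T\to Q_T\to H^1(\Sigma_T)\to0.
\]
By Stokes' theorem, $\langle df,\alpha\rangle=\sum\pm\omega(u_i,w_i)$, with the sign given by the boundary orientation. As $\omega$ is non--degenerate on $W^{g_i}$, we get $N_T^\perp=H^1(\Sigma_T,\partial\Sigma_T)$. Lefschetz duality now shows that the form on $Q_T$ is non--degenerate. This proves (1).

The injectivity of $I_T\to\bigoplus N_\vv$ follows as in Proposition \ref{reduce}. By the same Stokes formula, $I_T^\perp$ consists of the families of forms whose boundary values match on the internal circles. Represent them by forms equal to $w_i\,dt$ on collars, and glue. This map preserves the bilinear forms and kills $I_T$, so it is injective on $I_T^\perp/I_T$. It is surjective because a closed form can be put into this shape near the internal circles by adding an exact form.
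\end{proof}

Join the base point of the outer circle to the other base points by arcs in the lower half. A class in $Q_T$ is determined by its \emph{periods} along these arcs and around the holes. The periods identify $Q(g,h)$ with a subspace of $W^4$, defined by the condition that the three boundary periods are fixed by $g,h,gh$. Stokes' theorem on the surface cut along the arcs expresses $\langle\,,\rangle$ as a polynomial in the periods and the labels. The gluing maps are polynomial in the same sense.

The inner product of $W^4$ thus determines a polarization $F(g,h)$, which is $\Gamma$--equivariant and semialgebraic in $(g,h)$. Put $S(g,h)=\Lambda(JF(g,h))$. Let $\nu_i\in\Lambda^{\rm top}W^{g_i}$ be dual to the symplectic volume form. By Lemmas \ref{isotropic} and \ref{surface},
\[
S_T=\Bigl(\bigotimes_\vv S_\vv\Bigr)^{I_T},\qquad s_T=\Bigl(\prod_{i\text{ internal}}\nu_i\Bigr)\cdot\bigotimes_\vv1
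\]
are a spinor module for $Q_T$ and a vacuum in it.

A braid is realized by moving and rescaling the holes without rotating them. It carries the flat bundle along and gives an isometry $Q_T\to Q_{T'}$, which commutes with $J$ and is polynomial in periods and labels. Isotopic motions give the same isometry. Sliding the holes along the real axis gives the associativity isometry. One of the two half twists gives an isometry $Q(g,h)\to Q({}^gh,g)$, which acts on boundary values by $(u,v,w)\mapsto(gv,u,w)$. These isometries satisfy \eqref{pent}--\eqref{hex2}, because the braids do.

\subsection{Removing the scalar ambiguity}
Each isometry determines an isomorphism of spinor modules up to a scalar. To choose the scalars coherently we keep track of their logarithms.

A \emph{lift} of a braid $T\to T'$ is a pair $(\phi,\ell)$. Here $\phi:S_T\to S_{T'}$ is an even isomorphism intertwining the isometry, and $\ell$ is a homotopy class of paths in $S_{T'}^+$ from $\phi(s_T)$ to $s_{T'}$. Since $S_{T'}^+$ is $\C^*$ times a convex set, the lifts of a given braid form a torsor under the additive group $\C$:
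\[
z+(\phi,\ell)=\bigl(e^z\phi,\ t\mapsto e^{(1-t)z}\ell(t)\bigr).
\]
Lifts can be composed, and $\Gamma$ acts on them.

Lifts can also be glued. If a tree is obtained by grafting smaller trees, then $(s,s',\dots)\mapsto(\prod\nu_i)\,s\otimes s'\otimes\cdots$, with the product over the grafting edges, is continuous and associative. By Lemma \ref{isotropic} it takes vacua to vacua, so we may apply it to paths. When a braid conjugates the label of a leaf, the subtree grafted there is transported by the action of $\Gamma$, which preserves the $\nu_i$ and $s_T$. Gluing commutes with composition, and both are additive with respect to $\C$. Consequently $*$ is a functor on lifts, and any lifts $a_{g,h,k}$, $c_{g,h}$ extend by gluing to transformations which are natural with respect to lifts of braids of the grafted trees.

\begin{lem}\label{log}
Let $\zeta:\Gamma^r\times[0,1]\to\C^*$ be semialgebraic and continuous in the last variable, with $\zeta(y,1)=1$. The logarithm of $\zeta(y,0)$ determined by the path $\zeta(y,\cdot)$ is Haar integrable in $y$.
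\end{lem}

\begin{proof}
The logarithm is Borel, being a limit of sums of principal logarithms over subdivisions of $[0,1]$. The number of components of the semialgebraic set $\{t:\zeta(y,t)\in\R\}$ is bounded independently of $y$. So the imaginary part is bounded.

The positive semialgebraic function $|\zeta(y,0)|$ satisfies an equation $\sum_{j=0}^mf_j(y)|\zeta|^j=0$. Since $\Gamma^r$ is irreducible, the polynomials $f_0,f_m$ can be taken not to vanish identically on it. Thus $\bigl|\log|\zeta|\bigr|$ is at most a constant plus $\bigl|\log|f_0|\bigr|+\bigl|\log|f_m|\bigr|$. The logarithm of the absolute value of a non--zero real analytic function is locally integrable.
\end{proof}

\begin{prop}\label{lifts}
There are $\Gamma$--equivariant lifts $a_{g,h,k}$ and $c_{g,h}$ which satisfy \eqref{pent} and \eqref{hex1}, and satisfy \eqref{hex2} whenever $k$ has finite order.
\end{prop}

\begin{proof}
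Every braid has a standard lift. Write the image of the polarization of $s_T$ as the graph of a map $A$ over the polarization of $s_{T'}$. Normalize $\phi$ by $\phi(s_T)=\exp(\hat A)s_{T'}$, and take the path $\exp((1-t)\hat A)s_{T'}$. These lifts are equivariant and semialgebraic in the labels. Start with the standard lifts for $a$ and $c$.

The two sides of each identity lift the same braid. Their difference, which we call the defect, is therefore a complex number. It is a logarithm of the kind in Lemma \ref{log}, obtained by projecting a path of vacua to $\C^*$. This remains true after fixing some labels or substituting words in other labels.

\emph{The pentagon.} Let $\mathsf p(g,h,k,l)$ be the right side of \eqref{pent} minus the left side. The associahedron for five leaves has six pentagonal faces and three square faces. The squares commute by naturality, so
\begin{multline*}
\mathsf p(h,k,l,m)-\mathsf p(gh,k,l,m)+\mathsf p(g,hk,l,m)\\
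-\mathsf p(g,h,kl,m)+\mathsf p(g,h,k,lm)-\mathsf p(g,h,k,l)=0 .
\end{multline*}
Put $b(g,h,k)=\int_\Gamma\mathsf p(g,h,k,m)\,dm$, with normalized Haar measure. This function is invariant under conjugation. Integrating the identity over $m$ gives
\[
\mathsf p(g,h,k,l)=b(h,k,l)-b(gh,k,l)+b(g,hk,l)-b(g,h,kl)+b(g,h,k).
\]
After replacing $a$ by $a-b$, the pentagon holds. We may now suppress associators.

\emph{The first hexagon.} Let $u_g(h,k)$ be the left side of \eqref{hex1} minus the right side. It is the defect for the standard lifts plus a signed sum of $b(g,h,k)$, $b({}^gh,g,k)$ and $b({}^gh,{}^gk,g)$. By Lemma \ref{log} and Fubini's theorem it is integrable in $k$. Expand $c_{g,h*k*l}$ in two ways, using the naturality of $c$ and the equivariance of $a$. This gives
\[
u_g(hk,l)+u_g(h,k)=u_g(h,kl)+u_g(k,l).
\]
With $v(g,h)=\int_\Gamma u_g(h,l)\,dl$ we obtain $u_g(h,k)=v(g,h)+v(g,k)-v(g,hk)$. The function $v$ is invariant under conjugation. After replacing $c$ by $c+v$, the identity \eqref{hex1} holds.

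\emph{The second hexagon.} Let $w_{g,h}(k)$ be the defect of \eqref{hex2}. Expand $c_{g*h,k*l}$ into four crossings, once applying \eqref{hex1} first and once applying \eqref{hex2} first. The two products differ by the order of two crossings on disjoint strands, and these commute. Hence $w_{g,h}(kl)=w_{g,h}(k)+w_{g,h}(l)$. A homomorphism to $\C$ vanishes on elements of finite order.
\end{proof}

From now on we forget the paths and keep the isomorphisms $\phi$.

\subsection{Trivial coefficients}\label{trivial}
Let $U$ be a symplectic space with inverse bivector $\pi$, and let all labels act trivially. Then $Q_T=Q_T(\R)\otimes U$, where $Q_T(\R)$ is the real symplectic space defined by real forms. It contains the Lagrangian subspace $N_T(\R)=\R^{n+1}/\R$.

Reflection of $\Sigma_T$ in the real axis is anti--symplectic. It acts by $+1$ on $N_T(\R)$ and by $-1$ on the quotient, so its $-1$ eigenspace is a Lagrangian complement. This splitting commutes with gluing and with the associativity isometry. Hence $Q_T=N_T\oplus N_T^\vee$ acts on $M_T=\Lambda N_T^\vee$ by contraction and multiplication, compatibly with gluing. We call this the \emph{standard action}. The associativity isometry is intertwined by
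\[
a_U=\text{the identity of }\Lambda(U^4/U)^\vee .
\]

The half twist acts on $N(\R)=\R^3/\R$ by the flip $\tau$. On $Q(\R)$ it is therefore $\tau$ composed with a symplectic shear. So there is an element $\Xi\in\mathrm{Sym}^2N(\R)$, independent of $U$, such that the half twist is intertwined by
\[
c_U=\tau\circ\exp(\Xi\otimes\pi),\qquad\Xi\otimes\pi\in\Lambda^2(N(\R)\otimes U).
\]

These formulas make sense for any vector space $U$ and any $\pi\in\Lambda^2U$. They are natural, polynomial in $\pi$, and take direct sums to tensor products. The pentagon is clear. Each side of a hexagon is a permutation composed with $\exp(\Xi'\otimes\pi)$, where $\Xi'$ is determined by the underlying automorphism of $Q_T(\R)$. The two sides have the same underlying braid, so the hexagons also hold for every $\pi$.

\subsection{The appearance of the obstruction bundle}
\begin{lem}\label{hodge}
For the pairs $g,h\in\Gamma$ which generate a finite group, there is a $\Gamma$--equivariant family of even $\Lambda N(g,h)$--linear isomorphisms $S(g,h)\cong M(g,h)$. It can be chosen so that the summand of $Q(g,h)$ with coefficients in $W^{g,h}$ acts on $M(g,h)$ by the standard action on the corresponding tensor factor.
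\end{lem}

\begin{proof}
It suffices to treat one pair in each conjugacy class, equivariantly for its centralizer $\Gamma'$. Write $W=U\oplus V$ with $U=W^{g,h}$ and $V=U^\perp$. Then $Q$ splits accordingly, and $S$ and $M$ are tensor products. We treat the factors separately.

On either factor, $S^N$ contains the vacuum $\nu\cdot1$, where $\nu$ generates $\Lambda^{\rm top}N$. This vector is fixed by $\Gamma'$, because a compact group commuting with $J$ has determinant one on $N$.

On the factor of $U$, take the Clifford intertwiner which sends $\nu\cdot1$ to $1\in\Lambda N^\vee$. It is even and equivariant.

On the factor of $V$, put $H=\langle g,h\rangle$. Lemma \ref{surface} gives $N^\perp/N=(H^1(C,\C)\otimes V)^H$. The form is a positive multiple of the cup product tensored with $\omega$. The subspace $R=R_V(g,h)$ of forms of type $(0,1)$ is a polarization, since $-\sqrt{-1}\,d\bar z\wedge dz$ is positive. It is $\Gamma'$--stable, so its vacuum $\exp(\hat A)\nu\cdot1$ is $\Gamma'$--fixed. Hence $S^N\cong\Lambda R^\vee$ as graded $\Gamma'$--modules. An even equivariant projection $S\to S^N$ induces a $\Lambda N$--linear map
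\[
S\to\mathrm{Hom}(\Lambda N,S^N)=\Lambda N^\vee\otimes\Lambda R^\vee .
\]
It is injective on the socle $S^N$, hence injective. It is bijective because both sides have dimension $2^{\dim N+\dim R}$.
\end{proof}

Transporting the maps of Proposition \ref{lifts} gives linear constraints on $W$ for all tuples in $\Gamma$ which generate a finite group. They are $\Gamma$--equivariant and satisfy \eqref{pent}--\eqref{hex2}.

Suppose that such a tuple fixes a $J$--stable subspace $U$ pointwise. Then $M_T=M_T(U)\otimes M_T(U^\perp)$, and the Clifford algebra with coefficients in $U$ is the full endomorphism algebra of the first factor. Since $a,c$ and $a_U,c_U$ intertwine the same isometries of that summand,
\begin{equation}\label{factor}
a=a_U\otimes a',\qquad c=c_U\otimes c'
\end{equation}
for unique linear constraints $a',c'$ on $U^\perp$. These satisfy \eqref{pent}--\eqref{hex2}, because $a,c$ and $a_U,c_U$ do.

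Every finite subgroup of $Sp(W)$ is conjugate into $\Gamma$, so we can extend the constraints $Sp(W)$--equivariantly. To see that this is well defined, suppose that $x\in Sp(W)$ conjugates one tuple in $\Gamma$ to another. Write $x=y\exp(\sqrt{-1}\,\xi)$ with $y\in\Gamma$ and $\xi\in\mathrm{Lie}\,\Gamma$. Then $x^*x$, and hence $\xi$, commutes with the first tuple. The $M_T$ are algebraic representations of its centralizer. The constraints are invariant under $\exp(t\xi)$ for real $t$, and therefore for complex $t$, as required.

The factorization \eqref{factor} now holds for every symplectic subspace $U$ fixed pointwise by the tuple. Indeed, adjoin to the finite group the involution which is $1$ on $U$ and $-1$ on $U^\perp$, and conjugate into $\Gamma$.

\subsection{Proof of sufficiency in Theorem \ref{main}}
Let $\pi$ be normally symplectic. Fix $x\in X$ and a tuple in $G_x$, generating a subgroup $H$. Write $V=T_xX=V^H\oplus V'$ as $H$--modules. By invariance, $\pi_x=\pi_0+\pi'$ accordingly.

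The bivector $\pi'$ is non--degenerate. For if $p\in V'^\vee$ lies in its kernel and $g\in H$, then $p-gp$ lies both in the kernel of $\pi_x$ and in the conormal space $(V/V^g)^\vee$. So $p=gp$ for all $g\in H$, and $p=0$.

More generally, choose any decomposition $V=U\oplus V'$, compatible with $H$ and $\pi_x$, in which $H$ acts trivially on $U$ and $V'$ is symplectic. Embed $V'$ symplectically in $W$, letting $H$ act trivially on the complement. Take $a',c'$ on $V'$ from \eqref{factor}, and define the constraints on $V$ to be
\[
a_U\otimes a'\quad\text{and}\quad c_U\otimes c'.
\]
They are independent of the embedding by $Sp(W)$--equivariance. They are independent of the decomposition, because $a_U,c_U$ take direct sums to tensor products, which allows comparison with the case $U=V^H$. Thus they are natural in $V$, $\pi_x$ and the tuple. In particular they are $G$--equivariant.

To check one of \eqref{pent}--\eqref{hex2}, use a decomposition for the group generated by all labels in it. The identity then holds on both tensor factors.

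It remains to check regularity. Along $Z=X^H$ use $TX|_Z=TZ\oplus V'$. The first tensor factor is polynomial in $\pi_0$. The symplectic $H$--bundle $V'$ is \'etale locally constant. Indeed, its multiplicity bundles are either dually paired or carry non--degenerate symmetric or skew forms. By naturality the second factor is constant in such a trivialization. Proposition \ref{reduce} now gives a stringy braiding. \qed

\section{The bivector field of a stringy braiding}\label{nec}

Suppose that $(X,G)$ has a stringy braiding. Fix $x\in X$ and put $V=T_xX$.

\subsection{The bivector field}
For $g\in G_x$ let $\cC_g$ be the category of finite--dimensional graded $\Lambda(V^g)$--modules. For $L\in\cC_g$ and $L'\in\cC_h$ put
\[
L*L'=\bigl(M(g,h)\otimes L\otimes L'\bigr)^{V^g\oplus V^h}\in\cC_{gh}.
\]
Iterated products are computed in the same way from the $M_T$. So the linear constraints of Proposition \ref{reduce} give an associator and a crossed braiding on $\bigoplus\cC_g$. They are natural for both even and odd module maps.

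If $E\in\cC_e$ and $L\in\cC_g$, then $E*L$ and $L*E$ are the ordinary tensor products, with the diagonal action of $V^g$. If $m\in\cC_g$ and $m'\in\cC_{g^{-1}}$ are the trivial one--dimensional modules, then
\[
m*m'=m'*m=P:=\Lambda(V/V^g)^\vee .
\]
This module is free of rank one over $\Lambda_g:=\Lambda(V/V^g)$.

The module $M(e,e)$ is free of rank one over $\Lambda V\otimes\Lambda V$. Hence the braiding on $\cC_e$ is the flip composed with an even unit $r\in\Lambda V\otimes\Lambda V$, and the double braiding is $r_{21}r$. Let $\pi_x$ be the component of $r_{21}r$ in $V\otimes V$. The element $r_{21}r$ is invariant under the graded flip, so $\pi_x$ is skew. By Proposition \ref{reduce}, $\pi$ is a regular invariant bivector field.

\begin{lem}\label{exact}
Let $A$ be an odd element of the exterior algebra $\Lambda$ of a finite--dimensional space. If multiplication by $A$ has kernel equal to its image, then the linear part $A_1$ of $A$ is non--zero.
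\end{lem}

\begin{proof}
The complex $\cdots\xrightarrow{A}\Lambda\xrightarrow{A}\Lambda$ is a minimal free resolution of $L=\Lambda/A\Lambda$. So each $\mathrm{Ext}^i_\Lambda(L,\C)$ is one--dimensional. A linear form $p\in\mathrm{Ext}^1_\Lambda(\C,\C)$ maps each of these groups to the next by $\pm p(A_1)$. On the other hand, induction on the length of $L$ shows that $\mathrm{Ext}_\Lambda(L,\C)$ is finitely generated over the polynomial ring $\mathrm{Ext}_\Lambda(\C,\C)$. Thus $A_1\neq0$.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{main}}
Let $g\in G_x$, and let $0\ne p\in(V/V^g)^\vee$ satisfy $p\circ g=\lambda p$. Then $\lambda\ne1$. The kernel of $\pi_x$ on $(V/V^g)^\vee$ is $g$--stable. It is therefore enough to show that $\pi_x(p,\cdot)$ is non--zero in $V/V^g$ for every such eigenvector $p$.

Let $\epsilon$ be odd with $\epsilon^2=0$. Let $E=E_p\in\cC_e$ be $\C[\epsilon]$, with $v\in V$ acting by $p(v)\epsilon$. All constraints involving $E$ are $\epsilon$--linear. Since $p$ vanishes on $V^g$, the product of $E$ with $m$ or $m'$ is $\C[\epsilon]$ with the trivial action.

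The associator $a_{m,E,m'}$ is thus an even $\Lambda_g[\epsilon]$--linear automorphism of $P[\epsilon]=\C[\epsilon]\otimes P$. We can write
\begin{equation}\label{A}
a_{m,E,m'}=u\,(1+\epsilon A),\qquad u\in\Lambda_g\text{ even and invertible},\quad A\in\Lambda_g\text{ odd}.
\end{equation}
The isomorphism $E_p\cong E_{\lambda p}$ which rescales $\epsilon$ shows that for $E_{\lambda p}$ the associator is $u(1+\lambda\epsilon A)$.

\emph{Step 1: the pentagon gives $A_1\neq0$.} Consider the pentagon for $(m,E,m',m)$. Each of its five objects is $P[\epsilon]$ as a vector space. Put
\[
\alpha=a_{m,m',m},\qquad\psi=a_{E,m',m},\qquad\rho=a_{m,E,P}.
\]
By naturality, $a_{m,E*m',m}$ and $a_{m*E,m',m}$ are both the $\epsilon$--linear extension of $\alpha$. So the pentagon reads
\[
\psi\,\alpha\,u(1+\epsilon A)=\rho\,\alpha .
\]
Let $v\in V$ act on $P[\epsilon]$ through the factor $P$. Naturality in $P$ shows that $\rho$ commutes with $v$. Since $\psi$ is a module map to $E\otimes P$, we have $\psi v=(v+p(v)\epsilon)\psi$. Thus $\chi=\psi^{-1}\rho$ satisfies
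\[
\chi v\chi^{-1}=v-p(v)\epsilon .
\]
By the pentagon, $\chi=\alpha u\alpha^{-1}(1+\epsilon D)$ with $D=\alpha A\alpha^{-1}$. Reducing modulo $\epsilon$ shows that $\alpha u\alpha^{-1}$ commutes with $v$. Comparing coefficients of $\epsilon$ then gives
\[
Dv+vD=-p(v).
\]
Since $D^2=0$ and $p\ne0$, the kernel of $D$ equals its image. The same holds for $A$, and Lemma \ref{exact} gives $A_1\neq0$.

\emph{Step 2: the hexagons relate $A_1$ to $\pi_x$.} Expand the double braiding of $E$ with $P=m*m'$ by the two hexagons. Put $\psi'=a_{E,m,m'}$ and $E'={}^{g^{-1}}E=E_{\lambda p}$. The two occurrences of $a_{m,m',E}$ cancel, and we obtain
\[
\psi'\,(c_{m,E'}*1)\,a_{m,E',m'}^{-1}\,(1*c_{m',E}c_{E,m'})\,a_{m,E,m'}\,(c_{E,m}*1)\,\psi'^{-1}.
\]
Each $c$ in this formula is an even $\epsilon$--linear automorphism of $\C[\epsilon]$, hence a non--zero scalar. The map $\psi'$ is $\Lambda_g$--linear modulo $\epsilon$, so it commutes with $\epsilon A$. By \eqref{A}, the double braiding is therefore
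\[
s\,\bigl(1+(1-\lambda)\epsilon A\bigr)\qquad\text{for some }s\in\C^*.
\]
It is also the action of $r_{21}r$ on $E\otimes P$. Comparing the linear parts of the coefficients of $\epsilon$ gives
\[
\pi_x(p,\cdot)=s(1-\lambda)A_1\neq0\qquad\text{in }V/V^g .
\]
So $\pi$ is normally symplectic. This completes the proof of Theorem \ref{main}. \qed

\begin{rmk}
This argument uses $\cK(g,h)$ only when one of $g,h,gh$ is $e$. In those cases the obstruction bundle vanishes and the kernel is the structure sheaf of $X^{g,h}$. Changing the other kernels therefore cannot remove the condition on $X$.

The passage to $\Z/2$--gradings is also necessary. If $c_{e,e}$ is a morphism of degree zero in the bounded derived category, then $r$ is a scalar and $\pi=0$. This forces every $X^g$ to be a union of components of $X$.
\end{rmk}

\section{Consequences}

\subsection{A triangulated category}
\begin{cor}\label{jou}
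If $X$ has a normally symplectic bivector field, then there is a smooth affine $G$--variety $\tilde X$ with the following property. For every $\beta$, the $\Z/2$--graded derived category of finitely generated modules over the algebra $B^\beta$ of $\tilde X$ is braided monoidal, with product \eqref{prod}, and its Grothendieck ring is $\Kf^\beta([X/G])$.
\end{cor}

\begin{proof}
The quotient $X/G$ is quasi--projective. By Jouanolou's lemma \cite{Jo}, there is a torsor under a vector bundle over $X/G$ whose total space is affine. Let $f:\tilde X\to X$ be its pull--back. Then $\tilde X$ is smooth and affine, and $\tilde X^H=f^{-1}(X^H)$ for every subgroup $H$. The conormal and obstruction bundles of $\tilde X$ are pulled back from $X$. An equivariant splitting of $T\tilde X\to f^*TX$ therefore lifts $\pi$ to a normally symplectic bivector field.

By flat base change, $f^*$ is a ring homomorphism on $\Kf^\beta$. Each twisted sector is a direct summand of the equivariant $K$--group for a finite central extension of a centralizer. Equivariant $K$--theory of smooth varieties is invariant under pull--back to torsors under vector bundles \cite{Th}. So $f^*$ is bijective. Now apply Theorem \ref{main} to $\tilde X$.
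\end{proof}

\subsection{Examples}
\begin{ex}
A representation $V$ of $G$ has a stringy braiding if and only if $V/V^G$ has an invariant symplectic form. Necessity is the non--degeneracy of $\pi'$ at the origin, shown at the end of Section \ref{suff}. For sufficiency take a constant bivector field.
\end{ex}

\begin{ex}
Let $Y$ be a smooth quasi--projective variety and $n\geq2$. The permutation action on $Y^n$ has a stringy braiding if and only if $Y$ has a non--degenerate $2$--form. For necessity, note that the conormal bundle of the fixed locus of a transposition restricts to $T^*Y$ on a copy of $Y$. For sufficiency take the product form. Among connected projective surfaces, this singles out the K3 and abelian surfaces.
\end{ex}

\begin{ex}
If some $X^g$ has a component of odd codimension, there is no stringy braiding. In particular, the action of $\pm1$ on an abelian variety has one exactly when the dimension is even.
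\end{ex}

\end{document}
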